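# Sweedler enrichment from a single universal problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V$ be a locally presentable symmetric monoidal closed category. Vasilakopoulou proved that $\mathcal V$-categories are enriched in $\mathcal V$-cocategories, with tensors and cotensors, and that $\mathcal V$-modules are enriched in $\mathcal V$-comodules. We give a short, self-contained proof of both results at once. The Sweedler homs and the internal homs all solve one universal problem, whose solution is an explicit colimit. The proof uses no adjoint functor theorem, monadicity theorem, theory of fibrations, or limit theorem for accessible categories.

## 1. Introduction

Throughout, $\mathcal V$ is a locally presentable symmetric monoidal closed category. The objects of $\mathcal V\text{-}\mathbf{Mod}$ are pairs consisting of a small $\mathcal V$-category and a left module over it. Those of $\mathcal V\text{-}\mathbf{Comod}$ consist of a small $\mathcal V$-cocategory and a left comodule. Section 2 recalls the definitions.

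**Theorem.** *Let $(\mathbf{Alg},\mathbf{Coalg})$ be either $(\mathcal V\text{-}\mathbf{Cat},\mathcal V\text{-}\mathbf{Cocat})$ or $(\mathcal V\text{-}\mathbf{Mod},\mathcal V\text{-}\mathbf{Comod})$.*

**(a)** *$\mathbf{Coalg}$ is symmetric monoidal closed.*

**(b)** *$\mathbf{Alg}$ underlies a tensored and cotensored $\mathbf{Coalg}$-category, whose cotensors are the convolution algebras $[C,B]$. Its hom-objects $T(A,B)$ and tensors $C\triangleright A$ satisfy, naturally,*
$$\mathbf{Alg}(C\triangleright A,B)\cong\mathbf{Coalg}(C,T(A,B))\cong\mathbf{Alg}(A,[C,B]).$$
*The category $\mathbf{Alg}^{\mathrm{op}}$ is enriched with hom-objects $T(B,A)$.*

**(c)** *If $A,B$ have object sets $X,Y$, then $T(A,B)$ has object set $Y^X$. The hom-object of two modules is a comodule over the hom-object of their $\mathcal V$-categories, compatibly with composition and identities. Likewise, the internal hom of two comodules is a comodule over the internal hom of their cocategories.*

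**(d)** *These statements restrict to one-object structures. Thus monoids in $\mathcal V$ are enriched in comonoids, and modules in comodules, with tensors and cotensors.*

This contains the main results of [V14], namely Theorems 7.4.6 and 7.7.7 and their one-object cases, Theorems 6.1.4 and 6.3.4. Tensors for $\mathcal V\text{-}\mathbf{Mod}$ are not asserted there, but were obtained in [AV]. The subject goes back to Sweedler [Sw], Wraith, Fox [Fo] and Batchelor [Ba]; see also [AJ, HLV1, HLV2].

### Previous proofs

The proof in [V14] shows that $\mathcal V\text{-}\mathbf{Cocat}$ is cocomplete, locally presentable and comonadic over $\mathcal V$-graphs. This uses the accessibility of inserters and equifiers, which is part of the Makkai–Paré limit theorem [MP], following Porst [Por]. It then applies an adjoint functor theorem twice, Dubuc's adjoint triangle theorem, and the theory of actions [JK]. Modules require a second development, based on a lifting theorem for adjoints between opfibrations [V14, Theorem 5.3.7].

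The argument was recast for double categories in [V19]. The most efficient version I know is that of Aravantinos-Sotiropoulos and Vasilakopoulou [AV]. It still uses local presentability of categories of comonoids and comodules, preservation of cartesian arrows, the adjoint functor and lifting theorems, and actions. It also treats modules separately. The recent paper [MC] proves local presentability for comonads in locally presentable double categories.

### What is new

The theorem is known, and the contribution here is the proof. It rests on one observation. The conditions "$C\otimes A\to B$ is a measuring" and "$C\otimes D\to D'$ is a coalgebra morphism" have the same form after transposition. Both are equations between maps *out of* $C$, as are the coalgebra axioms themselves. Such equations pass automatically to colimits and to direct images along functions of object sets.

All four right adjoints (two Sweedler homs and two internal homs) are therefore instances of one construction, Proposition 2. It takes place in a plain power of $\mathcal V$.

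| Needed | In [V14] | Here |
|---|---|---|
| Size control | Limit theorem, local presentability of graphs and cocategories | Lemma 1, proved directly |
| Two right adjoints for categories | (Co)monadicity, adjoint functor theorem | Proposition 2 |
| Two right adjoints for modules | Opfibrations, (co)monadicity, lifting theorem | The same proposition |
| Tensors | Adjoint triangle theorem | One entrywise coequalizer |
| Enrichment axioms | Theory of actions | Composition of measurings |

The proof also gives a formula. Fix any uncountable regular $\kappa$ such that $\mathcal V$ is locally $\kappa$-presentable. Then $T(A,B)$ is the colimit of the $\kappa$-presentable measuring coalgebras on $Y^X$, with $\kappa$ independent of $A$ and $B$.

Several ingredients have precedents.

- Over a field, the construction of the universal measuring coalgebra from finite-dimensional ones is classical [Ba].
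- Lemma 1 belongs to the theory of Ulmer [Ul]; see also [Pos, §§3–4]. I claim no novelty for its statement. Its proof below is a Löwenheim–Skolem argument.
- For the finite dual, equations of the form (5) below appear in Porst and Street [PS].
- The matrix formalism and free $\mathcal V$-categories come from [BCSW, Wo].

I do not address the braided or double-categorical generalizations of [AV].

### Prerequisites

Beyond basic definitions and coherence for symmetric monoidal categories, we use the following textbook facts. The first three are in [AR, Chapter 1].

- A locally $\lambda$-presentable category is complete, and is locally $\kappa$-presentable for every regular $\kappa\ge\lambda$. So is each of its small powers.
- In a locally $\kappa$-presentable category, the $\kappa$-presentable objects form an essentially small subcategory closed under $\kappa$-small colimits.
- In such a category, finite products commute with $\kappa$-filtered colimits.
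- A functor of two variables that preserves colimits in each variable preserves filtered colimits and reflexive coequalizers in both variables jointly.

## 2. Definitions

### Matrices

An $(X,X')$-*matrix* is a family of objects $M(x,x')$ of $\mathcal V$ indexed by $X\times X'$. A *map* $M\to N$ *over* a pair of functions $(f,f')$ is a family of arrows $M(x,x')\to N(fx,f'x')$. Put
$$
\begin{aligned}
(M\odot N)(x,x'')&=\textstyle\coprod_{x'}M(x,x')\otimes N(x',x''),\\
(M\otimes N)((x,y),(x',y'))&=M(x,x')\otimes N(y,y'),\\
[M,N](f,f')&=\textstyle\prod_{x,x'}[M(x,x'),N(fx,f'x')].
\end{aligned}
$$
Maps $\alpha$ over $(f,f')$ and $\beta$ over $(f',f'')$ give a map $\alpha\odot\beta$ over $(f,f'')$. It sends the summand $x'$ to the summand $f'x'$ by $\alpha\otimes\beta$.

Let $I_X$ have the unit $I$ on the diagonal and the initial object $0$ elsewhere. A function $f:X\to Y$ induces $I_f:I_X\to I_Y$.

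Entrywise transposition shows that $-\otimes M$ is left adjoint to $[M,-]$. Since the tensor of $\mathcal V$ preserves coproducts, $\odot$ is associative with units $I_X$, and
$$(M\odot M')\otimes(N\odot N')\cong(M\otimes N)\odot(M'\otimes N'),\qquad I_X\otimes I_Y\cong I_{X\times Y}.\tag{1}$$
These natural isomorphisms only match up summands and permute tensor factors. They are therefore coherent, and we suppress them.

### Systems

The rest of the paper has two readings.

- **Reading I (categories).** A *system* on a set $X$ is an $(X,X)$-matrix $A=A_0$. The subscript $0$ can be ignored throughout.
- **Reading II (modules).** A *system* on $X$ is a pair $A=(A_0,A_1)$ of an $(X,X)$-matrix and an $(X,\{\ast\})$-matrix. For systems on the same set, put
$$A\odot B=A_0\odot B=(A_0\odot B_0,\ A_0\odot B_1).$$

Maps of systems over a function $f$, as well as $\otimes$ and $[-,-]$, are defined componentwise. Systems form a symmetric monoidal closed category. Its unit $I$ is the system on $\{\ast\}$ with all entries $I$. The product $\odot$ is associative, and (1) holds for systems.

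A map over an identity function is called *globular*. The systems on a fixed set, with globular maps, form a power of $\mathcal V$. On this category $\odot$ preserves colimits in each variable.

An *algebra* is a system $A$ on a set $X$ with globular maps $\mu:A\odot A\to A$ and $\eta:I_X\to A_0$ such that
$$\mu(\mu\odot1)=\mu(1\odot\mu),\qquad\mu(\eta\odot1)=1,\qquad\mu_0(1\odot\eta)=1.$$
A *coalgebra* is a system $C$ on a set $S$ with globular maps $\Delta:C\to C\odot C$ and $\varepsilon:C_0\to I_S$ such that
$$(\Delta\odot1)\Delta=(1\odot\Delta)\Delta,\qquad(\varepsilon\odot1)\Delta=1,\qquad(1\odot\varepsilon)\Delta_0=1.$$
A map $h$ over $f$ is an *algebra morphism* if $h\mu=\mu(h\odot h)$ and $h_0\eta=\eta I_f$. It is a *coalgebra morphism* if $\Delta h=(h\odot h)\Delta$ and $\varepsilon h_0=I_f\varepsilon$.

These are the definitions of [V14, Chapter 7] in their matrix form. The resulting categories $\mathbf{Alg}$ and $\mathbf{Coalg}$ are $\mathcal V\text{-}\mathbf{Cat}$ and $\mathcal V\text{-}\mathbf{Cocat}$ in Reading I. They are $\mathcal V\text{-}\mathbf{Mod}$ and $\mathcal V\text{-}\mathbf{Comod}$ in Reading II.

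By (1), a tensor product of coalgebras is a coalgebra under $\Delta\otimes\Delta$ and $\varepsilon\otimes\varepsilon$. The associativity, unit and symmetry constraints are coalgebra morphisms by coherence. Hence $\mathbf{Coalg}$ is symmetric monoidal.

### Convolution and measurings

Let $C$ be a coalgebra on $S$, let $B$ be an algebra on $Y$, and fix $f:S\times X\to Y$. Take systems $U,U'$ on $X$ and maps $\varphi:C\otimes U\to B$ and $\psi:C\otimes U'\to B$ over $f$. Define
$$
\begin{aligned}
\varphi\ast\psi&=\mu(\varphi\odot\psi)(\Delta\otimes1):\ C\otimes(U\odot U')\to B,\\
e&=\eta I_f(\varepsilon\otimes1):\ C_0\otimes I_X\to B_0 .
\end{aligned}
$$
As with $\odot$, only the $0$-component of the left factor matters. We have
$$(\varphi\ast\psi)\ast\theta=\varphi\ast(\psi\ast\theta),\qquad e\ast\varphi=\varphi,\qquad\varphi_0\ast e=\varphi_0.\tag{2}$$
Indeed, both triple products are $\varphi\odot\psi\odot\theta$, preceded by the iterated comultiplication and followed by the iterated multiplication. Also
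$$e\ast\varphi=\mu(\eta\odot1)(I_f\odot\varphi)\big((\varepsilon\odot1)\Delta\otimes1\big)=\varphi,$$
and symmetrically on the right. For a coalgebra morphism $g$ and globular maps $k,k'$, naturality of (1) gives
$$(\varphi\ast\psi)(g\otimes(k\odot k'))=\varphi(g\otimes k)\ast\psi(g\otimes k'),\qquad e(g_0\otimes1)=e.\tag{3}$$

If $A$ is an algebra, a map $\varphi:C\otimes A\to B$ is a *measuring* when
$$\varphi(1\otimes\mu)=\varphi\ast\varphi,\qquad\varphi_0(1\otimes\eta)=e.\tag{4}$$
Write $\operatorname{Meas}(C;A,B)$ for the set of measurings. By (3) it is contravariant in $C$, and by definition $\operatorname{Meas}(I;A,B)=\mathbf{Alg}(A,B)$.

## 3. The universal coalgebra

Recall that an *$F$-coalgebra* for an endofunctor $F$ is an object $M$ with an arrow $\xi:M\to FM$, subject to no axioms.

**Lemma 1.** *Let $\kappa$ be an uncountable regular cardinal, let $\mathcal E$ be locally $\kappa$-presentable, and let $F,G:\mathcal E\to\mathcal E$ preserve $\kappa$-filtered colimits. Let $l_M,r_M:M\to GM$ be natural in the $F$-coalgebra $M$. Call $M$ a* model *if $l_M=r_M$, and* small *if it is $\kappa$-presentable in $\mathcal E$. Then the colimit of all small models is a terminal model.*

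*Proof.* Colimits of $F$-coalgebras are formed in $\mathcal E$. A colimit of models is a model, because by naturality $l$ and $r$ agree on each injection.

*Step 1: every model $(M,\xi)$ is a colimit of small models.* In $\mathcal E$, write $M=\operatorname{colim}_{i\in J}M_i$ with $J$ a $\kappa$-directed poset and each $M_i$ $\kappa$-presentable. Denote the injections by $m_i$ and the transition maps by $m_{ij}$. Since $FM=\operatorname{colim}FM_j$, we can make two choices.

- For each $i$, choose $s(i)\in J$ and $d_i:M_i\to FM_{s(i)}$ with $F(m_{s(i)})d_i=\xi m_i$.
- For each $i,j$, choose an upper bound $b(i,j)$ of $i,j,s(i),s(j)$. If $i\le j$, take it so large that $d_i$ and $d_jm_{ij}$ agree in $FM_{b(i,j)}$. This is possible because they agree in $FM$.

Call $K\subseteq J$ *closed* if it is nonempty, countable, and closed under $s$ and $b$. For such $K$, the object $M_K=\operatorname{colim}_{i\in K}M_i$ is $\kappa$-presentable. By the choice of $b$, the maps
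$$M_i\xrightarrow{d_i}FM_{s(i)}\to FM_K\qquad(i\in K)$$
form a cocone, so they make $M_K$ an $F$-coalgebra. For closed $K\subseteq K'$, the canonical maps $M_K\to M_{K'}\to M$ are $F$-coalgebra morphisms, as one checks on each $M_i$.

A third choice handles the equation. Let $\langle i\rangle$ be the least closed set containing $i$. Being countable, it has an upper bound $j\in J$. The two composites
$$M_i\to M_{\langle i\rangle}\ \overset{l}{\underset{r}{\rightrightarrows}}\ GM_{\langle i\rangle}\to GM_j$$
agree in $GM$, where they become $l_Mm_i=r_Mm_i$. Hence they agree for some upper bound $j=w(i)$.

Call a closed set $K$ *good* if $w(K)\subseteq K$. For $i$ in a good set $K$, the morphism $M_{\langle i\rangle}\to M_K$ factors in $\mathcal E$ through $M_{w(i)}$. By naturality, $l_{M_K}$ and $r_{M_K}$ therefore agree on $M_i$. Thus $M_K$ is a small model.

Every countable subset of $J$ lies in a good set, since we may close it under $s,b,w$. So the poset $J$ is the directed union of the good sets, and $M=\operatorname{colim}_{K\text{ good}}M_K$.

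*Step 2: terminality.* The category of small models is essentially small. It has $\kappa$-small colimits, so it is $\kappa$-filtered. Let $T$ be its colimit, with injections $t_N:N\to T$.

Let $h:N\to T$ be any morphism from a small model. In $\mathcal E$ it factors as $h=t_{N'}g$ with $N'$ a small model. The maps $\xi g$ and $F(g)\xi$ from $N$ to $FN'$ agree in $FT$, because $h$ and $t_{N'}$ are morphisms. They are therefore equalized by $F(v)$ for some morphism $v:N'\to N''$ of small models. Then $vg$ is a morphism of small models, and
$$h=t_{N''}vg=t_N.$$
So every small model has exactly one morphism to $T$. By Step 1, so does every model. ∎

A *datum* is a system $H$ on a set $Z$ together with globular maps
$$H\xrightarrow{a}P\xleftarrow{b}H\odot H,\qquad H_0\xrightarrow{a'}Q\xleftarrow{b'}I_Z,$$
where $P$ is a system on $Z$ and $Q$ is a $(Z,Z)$-matrix. No axioms are imposed.

A *solution* is a coalgebra $C$, on any set $S$, with a map $\varphi:C\to H$ over some $f:S\to Z$ such that
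$$a\varphi=b(\varphi\odot\varphi)\Delta,\qquad a'\varphi_0=b'I_f\,\varepsilon.\tag{5}$$
Morphisms of solutions are coalgebra morphisms commuting with the maps to $H$. A solution is *globular* if $\varphi$ is.

**Proposition 2.** *Every datum has a terminal solution $T\to H$, and it is globular. In Reading II, $T_0\to H_0$ is the terminal solution of the $0$-component of the datum.*

*Proof. Globular solutions.* Let $\mathcal E$ be the category of systems on $Z$ and globular maps. It is a power of $\mathcal V$, hence locally $\kappa$-presentable.

For a $(Z,Z)$-matrix $N$, put $N^+=N$ in Reading I and $N^+=(N,\text{terminal})$ in Reading II. Then maps $C\to N^+$ are the same as maps $C_0\to N$. Define
$$FC=(C\odot C)\times I_Z^+\times H,\qquad GC=(C\odot C\odot C)\times C\times C_0^+\times P\times Q^+.$$
Both functors preserve $\kappa$-filtered colimits. An $F$-coalgebra is a system $C$ with globular maps $\Delta,\varepsilon,\varphi$.

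The left sides of the three coalgebra axioms and the two equations (5) form a natural map $l:C\to GC$. Their right sides form a natural map $r$. The models are exactly the globular solutions, so Lemma 1 provides a terminal one, $T$.

*Arbitrary solutions.* Let $(C,\varphi)$ be a solution over $f:S\to Z$. Define a system $C'$ on $Z$ by summing over the fibres of $f$:
$$C'_0(z,z')=\coprod_{fs=z,\ fs'=z'}C_0(s,s'),\qquad C'_1(z)=\coprod_{fs=z}C_1(s).$$
The injections give a map $q:C\to C'$ over $f$. Every map over $f$ out of $C$ is uniquely $q$ followed by a globular map. The same holds for $C_0$ and $q_0$. So there are unique globular maps $\Delta',\varepsilon',\varphi'$ with
$$\Delta'q=(q\odot q)\Delta,\qquad\varepsilon'q_0=I_f\varepsilon,\qquad\varphi'q=\varphi.$$
Each of the five equations for $C'$ can be tested after $q$ or $q_0$, where it follows from the same equation for $C$. Indeed,
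$$(\Delta'\odot1)\Delta'q=(q\odot q\odot q)(\Delta\odot1)\Delta,\qquad(\varepsilon'\odot1)\Delta'q=q(\varepsilon\odot1)\Delta,$$
and likewise on the other side, while (5) for $\varphi'$ becomes exactly (5) for $\varphi$. Thus $C'$ is a globular solution.

A morphism of solutions $C\to T$ must lie over $f$, so it is $hq$ for a unique globular map $h$. Testing after $q$ again shows that $hq$ is a morphism of solutions if and only if $h$ is. There is exactly one such $h$, so $T$ is terminal.

*The $0$-component.* In Reading II, every cocategory $C$ gives a coalgebra $(C,0)$. Maps out of $(C,0)$, and equations between them, reduce to their $0$-components. Restricting the universal property of $T$ to these coalgebras gives the universal property of $T_0$. ∎

**Corollary 3.** *Let $A$ and $B$ be systems on $X$ and $Y$.*

1. *If they are algebras, $\operatorname{Meas}(-;A,B)$ is represented by a coalgebra $T(A,B)$ on $Y^X$.*
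2. *If they are coalgebras, $\mathbf{Coalg}(-\otimes A,B)$ is represented by a coalgebra $\operatorname{HOM}(A,B)$ on $Y^X$.*

*In Reading II, the $0$-components of these representations are the corresponding representations for $A_0,B_0$.*

*Proof.* Put $H=[A,B]$ and $Z=Y^X$. The evaluation $\mathrm{ev}:H\otimes A\to B$ lies over the evaluation function $v:Z\times X\to Y$. Transposing $\mathrm{ev}\odot\mathrm{ev}$ and $I_v$, using (1), gives globular maps
$$c:H\odot H\to[A\odot A,B\odot B],\qquad c':I_Z\to[I_X,I_Y].$$
Suppose $\varphi:C\to H$ over $f$ has transpose $\bar\varphi:C\otimes A\to B$ over $\bar f$. By naturality of (1), $c(\varphi\odot\varphi)$ has transpose $\bar\varphi\odot\bar\varphi$, and $c'I_f$ has transpose $I_{\bar f}$.

For part 1, take the datum
$$H\xrightarrow{[\mu,1]}[A\odot A,B]\xleftarrow{[1,\mu]c}H\odot H,\qquad H_0\xrightarrow{[\eta,1]}[I_X,B_0]\xleftarrow{[1,\eta]c'}I_Z.$$
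The equations (5) transpose to the measuring equations (4) for $\bar\varphi$.

For part 2, take the datum
$$H\xrightarrow{[1,\Delta]}[A,B\odot B]\xleftarrow{[\Delta,1]c}H\odot H,\qquad H_0\xrightarrow{[1,\varepsilon]}[A_0,I_Y]\xleftarrow{[\varepsilon,1]c'}I_Z.$$
The equations (5) transpose to
$$\Delta\bar\varphi=(\bar\varphi\odot\bar\varphi)(\Delta\otimes\Delta),\qquad\varepsilon\bar\varphi_0=I_{\bar f}(\varepsilon\otimes\varepsilon).$$
These say that $\bar\varphi$ is a coalgebra morphism.

In both cases a terminal solution is a representation, so Proposition 2 applies. ∎

In particular, $T(A,B)$ is the colimit of the coalgebras $C$ on $Y^X$ that are $\kappa$-presentable in $\mathcal E$ and carry a measuring $C\otimes A\to B$ over $v$. This is the formula announced in the introduction.

## 4. The two universal algebras

For maps $\alpha:C\otimes B\to B'$ and $\varphi:D\otimes U\to B$, put
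$$\alpha\bullet\varphi=\alpha(1\otimes\varphi):C\otimes D\otimes U\to B'.$$
This operation is associative. Its units are the identities $I\otimes B\to B$, and for $C=D=I$ it is ordinary composition.

**Lemma 4.** *Let $\alpha:C\otimes B\to B'$ be a measuring. Let $D$ be a coalgebra, $A$ an algebra, and $\varphi:D\otimes A\to B$ any map. Applying $\alpha\bullet-$ to the equations (4) for $\varphi$ gives the equations (4) for $\alpha\bullet\varphi$. In particular, measurings are closed under $\bullet$.*

*Proof.* This is immediate for the left sides. For the right sides, use (4) for $\alpha$ and naturality of (1):
$$
\begin{aligned}
\alpha\bullet(\varphi\ast\varphi)&=\alpha(1\otimes\mu)\,(1\otimes(\varphi\odot\varphi))\,(1\otimes\Delta\otimes1)\\
&=\mu(\alpha\odot\alpha)\,\big((1\otimes\varphi)\odot(1\otimes\varphi)\big)\,(\Delta\otimes\Delta\otimes1)\\
&=(\alpha\bullet\varphi)\ast(\alpha\bullet\varphi).
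\end{aligned}
$$
If $\alpha$ and $\varphi$ lie over $g$ and $f$, then likewise
$$\alpha_0\bullet e=\alpha_0(1\otimes\eta)(1\otimes I_f)(1\otimes\varepsilon\otimes1)=\eta I_{g(1\times f)}(\varepsilon\otimes\varepsilon\otimes1)=e.\qquad∎$$

Since algebra morphisms are measurings by $I$, the set $\operatorname{Meas}(C;A,B)$ is functorial in all three variables.

**Lemma 5.** *For a coalgebra $C$ and an algebra $B$, the system $[C,B]$ is an algebra under convolution. The evaluation $\mathrm{ev}:C\otimes[C,B]\to B$ is a measuring, and*
$$\mathrm{ev}\bullet-:\operatorname{Meas}(D;A,[C,B])\to\operatorname{Meas}(C\otimes D;A,B)$$
*is bijective for all $D$ and $A$.*

*Proof.* Define $\mu$ and $\eta$ on $[C,B]$ as the transposes of $\mathrm{ev}\ast\mathrm{ev}$ and $e$. By (3), the algebra axioms transpose to the identities (2) with $\varphi=\psi=\theta=\mathrm{ev}$. So $[C,B]$ is an algebra, and $\mathrm{ev}$ is a measuring by construction.

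The operation $\mathrm{ev}\bullet-$ is transposition, hence bijective on maps. By Lemma 4, $\varphi$ therefore satisfies (4) if and only if $\mathrm{ev}\bullet\varphi$ does. ∎

**Lemma 6.** *For a coalgebra $C$ and an algebra $A$, there are an algebra $C\triangleright A$ and a measuring $u:C\otimes A\to C\triangleright A$ such that*
$$-\bullet u:\operatorname{Meas}(D;C\triangleright A,B)\to\operatorname{Meas}(D\otimes C;A,B)$$
*is bijective for all $D$ and $B$.*

*Proof.* We take the algebra generated by $C\otimes A$ subject to the relations (4).

The free algebra $LU$ on a system $U$ has
$$(LU)_0=\coprod_{n\ge0}U_0^{\odot n},\qquad(LU)_1=(LU)_0\odot U_1,$$
with concatenation as multiplication. A map $k:U\to B$ over $f$ extends uniquely to an algebra morphism. On each summand the extension is $k\odot\dots\odot k$ followed by multiplication, and on the empty product it is $\eta I_f$.

Let $U=C\otimes A$, with inclusion $\iota:U\to LU$. Let
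$$R=\big(C\otimes(A\odot A)\big)+(C_0\otimes I_X),$$
where in Reading II the last summand has second component $0$. The left and right sides of (4) for $\iota$ give globular maps $\rho,\sigma:R\to LU$. By Lemma 4, an algebra morphism $h:LU\to B$ satisfies $h\rho=h\sigma$ exactly when $h\iota$ is a measuring.

Extend $(\rho,\iota)$ and $(\sigma,\iota)$ to algebra morphisms $L(R+U)\rightrightarrows LU$. This pair is reflexive, with common section induced by $U\to R+U$. Let $p:LU\to C\triangleright A$ be its entrywise coequalizer.

Since $\odot$ preserves reflexive coequalizers jointly, the multiplication descends along $p$. The unit is $p_0\eta$. The algebra axioms descend because $p$ and its $\odot$-powers are entrywise epic. For the same reason, any algebra morphism that coequalizes the pair factors uniquely through $p$ as an algebra morphism. Hence $u=p\iota$ is a measuring, and
$$\mathbf{Alg}(C\triangleright A,B)\cong\operatorname{Meas}(C;A,B),\qquad k\mapsto ku.$$

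Combining this with Lemma 5 gives bijections
$$\operatorname{Meas}(D;C\triangleright A,B)\cong\mathbf{Alg}(C\triangleright A,[D,B])\cong\operatorname{Meas}(C;A,[D,B])\cong\operatorname{Meas}(D\otimes C;A,B).$$
Their composite sends $\mathrm{ev}\bullet k$ to $\mathrm{ev}\bullet(ku)=(\mathrm{ev}\bullet k)\bullet u$, as required. ∎

## 5. Proof of the Theorem

**(a)** This is part 2 of Corollary 3.

**(b)** Let $\pi:T(A,B)\otimes A\to B$ be the universal measuring. Say that $g:C\to T(A,B)$ *classifies* $\pi(g\otimes1)$. Define
$$m:T(B,B')\otimes T(A,B)\to T(A,B'),\qquad j:I\to T(A,A)$$
to classify $\pi\bullet\pi$ and $1_A$ respectively.

If $g$ and $g'$ classify $\alpha$ and $\varphi$, then $m(g\otimes g')$ classifies $\alpha\bullet\varphi$. Hence $m(m\otimes1)$ and $m(1\otimes m)$ both classify $\pi\bullet\pi\bullet\pi$, and so they are equal. Similarly $m(j\otimes1)$ and $m(1\otimes j)$ classify $\pi$, so they are identities. We obtain a $\mathbf{Coalg}$-category.

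Its underlying category has hom-sets $\operatorname{Meas}(I;A,B)=\mathbf{Alg}(A,B)$ and composition $\bullet$. It is therefore $\mathbf{Alg}$. Since $\mathbf{Coalg}$ is symmetric, the opposite enriched category exists, and it enriches $\mathbf{Alg}^{\mathrm{op}}$.

Recall the definitions of cotensor and tensor [Ke, §3.7]. A morphism $g:C\to T(N,B)$ exhibits $N$ as a *cotensor* if the transpose of $m(g\otimes1)$,
$$T(A,N)\to\operatorname{HOM}(C,T(A,B)),$$
is invertible for all $A$. Take $N=[C,B]$ and let $g$ classify $\mathrm{ev}$. Applying $\mathbf{Coalg}(D,-)$ to this morphism gives the bijection of Lemma 5, so it is invertible by Yoneda.

Dually, $g:C\to T(A,N)$ exhibits $N$ as a *tensor* if the transpose of $m(1\otimes g)$,
$$T(N,B)\to\operatorname{HOM}(C,T(A,B)),$$
is invertible for all $B$. Take $N=C\triangleright A$ and let $g$ classify $u$. Applying $\mathbf{Coalg}(D,-)$ gives the bijection of Lemma 6, so this morphism is invertible too.

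Finally, each of the three sets displayed in (b) has been identified with $\operatorname{Meas}(C;A,B)$ by a universal element. These identifications are natural in all three variables by Yoneda.

**(c)** Corollary 3 gives the object sets. In Reading II it also gives
$$T(A,B)_0=T(A_0,B_0),\qquad\operatorname{HOM}(C,D)_0=\operatorname{HOM}(C_0,D_0),$$
with $\pi_0$ as the universal measuring. The morphisms $m_0$ and $j_0$ classify $\pi_0\bullet\pi_0$ and $1_{A_0}$. They are therefore the composition and identities of Reading I.

**(d)** Algebras and coalgebras on a singleton are monoids and comonoids in Reading I. In Reading II they are modules and comodules over these. The constructions $\otimes$, $\operatorname{HOM}$, $T$, $[-,-]$ and $\triangleright$ act on object sets by products and exponentials, so they preserve singletons. Everything above therefore restricts to these full subcategories.

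Chapter 6 of [V14] writes coactions on the right. The symmetry of $\mathcal V$ translates between the two conventions, replacing each comonoid by its co-opposite. ∎
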